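\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title{A short construction of martingale solutions to a stochastic kinetic model of chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

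\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gess, Herr and Niesdroy on local and global weak martingale solutions to the Othmer--Dunbar--Alt model with a random force. The chemical concentration is found as a fixed point of a compact non-anticipating map, which is defined by a linear equation and controlled by dispersion and one homogeneous Strichartz estimate. The printed theorem needs three corrections, concerning an endpoint exponent, the continuity of the turning kernel and the spreading of velocities. Counterexamples show that it is false if any one of them is omitted.
\end{abstract}

\noindent\textbf{Keywords}: Kinetic chemotaxis, stochastic flows, Strichartz estimates, stable convergence.

\noindent\textbf{MSC 2010}: 35R60

\tableofcontents

\section{Introduction}

This paper concerns cells that run and tumble in response to a chemical which they produce themselves. Between two tumbles, a cell is accelerated by a random force,
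\begin{equation}\label{sde}
\dd X_t=V_t\dd t,\qquad \dd V_t=\sum_k\sigma^k(X_t,V_t)\circ\dd\beta^k_t,
\end{equation}
where the $\beta^k$ are independent Brownian motions. Tumbles take place within a compact set $V\subset\R^d$ of velocities. The cell density $f$ and the concentration $S$ solve
\begin{equation}\label{ivp}
\begin{gathered}
\dd f+v\cdot\nabla_xf\dd t+\sum_k\dv_v(f\sigma^k\circ\dd\beta^k)=Q_{K(S)}f\dd t,\qquad f(0)=f_0,\\
S-\Delta S=\rho=\int_{\R^d}f\dd v,
\end{gathered}
\end{equation}
where, for a kernel $\kappa(t,x,v,v')$, we write $Q_\kappa f=Q^+_\kappa f-\lambda_\kappa f$ with
\[
Q^+_\kappa f=\int_V\kappa(t,x,v,v')f(t,x,v')\dd v',\qquad \lambda_\kappa=\int_V\kappa(t,x,v',v)\dd v'.
\]
The existence of weak martingale solutions for small data is the main theorem of Gess, Herr and Niesdroy \cite[Theorem 1.6]{GHN}. Our aim is a simpler proof. Fix $T\in(0,\infty)$.

\begin{ass}\label{assK}
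The kernel $K(S)$ is nonnegative, vanishes unless $v,v'\in V$, and satisfies
\[
\norm{K(S)(t)}_{L^m_{x,v,v'}}\le C_m\norm{S(t)}_{W^{1,m}},\qquad 1<m<\infty.
\]
It is non-anticipating: $K(S)|_{[0,t]}$ depends only on $S|_{[0,t]}$. It is continuous: if $S_n$ is bounded in $L^\ell_tW^{1,m}_x$, $1<\ell,m<\infty$, and $(S_n,\nabla S_n)\to(S,\nabla S)$ in $L^1_{\rm loc}$, then $K(S_n)\to K(S)$ in $L^1_{\rm loc}$.
\end{ass}

Only one pair $(\ell,m)$ will be used. The next assumption spells out the condition $B^{0,1}_b$ of \cite{GHN}.

\begin{ass}\label{assF}
Each $\sigma^k$ is $C^1$ with $\dv_v\sigma^k=0$. The $\ell^2$-valued map $(\sigma^k)_k$ and the It\^o correction $\frac12\sum_k\sigma^k\cdot\nabla_v\sigma^k$ are globally Lipschitz.
\end{ass}

Let $\Phi_{s,t}$ be the flow of \eqref{sde}, with position component $\Phi^{(1)}_{s,t}$. We treat two cases together. In the \emph{local case}, $\tau\in(0,T]$ is a stopping time and $\tilde\tau=\tau$. In the \emph{global case}, $\tau\in(0,T]$ is deterministic and $\tilde\tau=T$.

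\begin{ass}\label{assD}
There is a constant $c_0>0$ such that almost surely, for all $x$ and all $0\le s<t\le\tilde\tau$ with $t-s\le\tau$, the map $v\mapsto\Phi^{(1)}_{s,t}(x,v)$ is $C^1$ and
\[
|\det D_v\Phi^{(1)}_{s,t}(x,v)|\ge c_0(t-s)^d.
\]
\end{ass}

Since $\rho$ is an integral over all velocities, we also need to control
\[
R_{s,t}(x)=\{v:\Phi_{s,t}^{-1}(x,v)\in\R^d\times V\}.
\]
This is the set of possible velocities at $(t,x)$ of cells that last tumbled at time $s$.

\begin{ass}\label{assV}
There is a constant $M$ such that almost surely, for all $x$ and $0\le s\le t\le\tilde\tau$,
\[
|R_{s,t}(x)|\le M,\qquad \Big|\bigcup_{0\le u\le t-\tau}R_{u,t}(x)\Big|\le M.
\]
\end{ass}

The second bound follows from the first when $\tilde\tau=\tau$. The first holds automatically when $\sigma$ does not depend on $x$.

\begin{thm}\label{main}
Let $d\ge2$ and $a\ge\max(d/2,3/2)$, and let Assumptions \ref{assK}--\ref{assV} hold. There is a deterministic $\varepsilon>0$ with the following property. If $0\le f_0\in L^1\cap L^a(\R^{2d})$ is supported in $\R^d\times V$ and $\norm{f_0}_{L^a}\le\varepsilon$, then \eqref{ivp} has a nonnegative weak martingale solution
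\begin{enumerate}
\item on $[0,\tau]$ in the local case,
\item on $[0,T]$ in the global case.
\end{enumerate}
The solution conserves mass. For every $r\in(a,\infty)$ and
\begin{equation}\label{adm}
\frac1p=\frac1a-\frac1{rd},\qquad\frac1q=\frac1a+\frac1{rd},
\end{equation}
it satisfies $\norm{f}_{L^r(0,\tilde\tau;L^p_xL^q_v)}\le C_r\norm{f_0}_{L^a}$ almost surely.
\end{thm}

\begin{remark}
We do not prove \cite[Theorem 1.6]{GHN} word for word, because as printed it is false. Theorem \ref{main} makes three corrections.
\begin{enumerate}
\item The exponent $r=a$ is excluded. Our solution does not depend on $r$, so at $r=a$ the only lost conclusion is $f\in L^r_tL^p_xL^q_v$. That conclusion fails already for free transport (Example \ref{exEnd}).
\item $K$ is required to be non-anticipating and continuous. The first property is implicit in asking for adapted solutions. Continuity is invoked in Step 6 of the proof in \cite{GHN} and cannot be dropped (Example \ref{exK}).
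\item Assumption \ref{assV} is added. The proof in \cite[Section 5.1 and Lemma 5.5]{GHN} rests on the stronger assertion that the union of \emph{all} the sets $R_{s,t}(x)$ has measure below a deterministic constant. In the global case that assertion fails even for additive noise, which satisfies Assumption \ref{assV} with $\tau=T$. Without a hypothesis of this kind, both parts of the theorem are false (Example \ref{exV}).
\end{enumerate}
Example \ref{exV} needs $d\ge30$. We do not know whether Assumption \ref{assV} can be removed in low dimensions, or how far it can be weakened. In the other direction, Theorem \ref{main} drops the restriction $r\le(d+3)/2$ and allows $a\ge3/2$ instead of $a\ge2$ when $d=2$.
\end{remark}

The proof has three steps. First, we freeze the kernel. The equation becomes linear, and monotone iteration solves it below a majorant that is simply transported by the flow. Second, dispersion shows that the resulting map $S\mapsto(1-\Delta)^{-1}\rho$ sends a small ball into a compact subset of itself. Third, a time delay produces adapted approximate fixed points, which converge to an exact one on a product extension of the probability space.

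The Brownian motions and the flow stay fixed throughout, so no stochastic integral has to be passed to a limit. We need no regularized nonlinear problem, dual family of Strichartz exponents, bootstrap, fractional time regularity or Skorokhod--Jakubowski representation. No result of \cite{GHN} is used.

\subsection{Comments on the literature}

The deterministic model is due to Othmer, Dunbar and Alt \cite{ODA}, and global solutions for delocalized kernels were obtained in \cite{CMPS}. Bournaveas, Calvez, Guti\'errez and Perthame \cite{BCGP} introduced the kernel bound of Assumption \ref{assK} and treated small critical data by the estimates of Castella and Perthame \cite{CP}. Our bound on $\rho$ follows their combination of dispersion and fractional integration.

The closest work is \cite{GHN}. From it we take the setting and the idea of proving Strichartz estimates path by path on intervals of length $\tau$. Its compactness argument follows the work of Punshon-Smith and Smith \cite{PS} on the stochastic Boltzmann equation.

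The remaining tools are also known. The reduction of Strichartz estimates to $L^2$ is due to Keel and Tao \cite{KT}, and the endpoint was disproved in \cite{BBGL}. Monotone iteration along characteristics goes back to Kaniel and Shinbrot \cite{KS}. Dispersive bounds on the gain term alone are used for the Boltzmann equation in \cite{Ar,CDP,HJ}. The time delay is Tonelli's device for ordinary differential equations. Constructing weak solutions on a product extension by stable convergence is the method of Jacod and M\'emin; see \cite{JM}.

\subsection{Structure of the paper}

Section \ref{secN} fixes the notation and lists the standard results we use. Section \ref{secS} contains the dispersion and Strichartz estimates. Section \ref{secE} discusses the assumptions and gives the counterexamples; it is not needed for Theorem \ref{main}. That theorem is proved in Section \ref{secP}.

\section{Notation and preliminaries}\label{secN}

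We write $z=(x,v)$, and $\norm{\cdot}_m$ for the $L^m$-norm in all variables except $t$ and $\omega$. Filtrations satisfy the usual conditions. Constants are deterministic. They may depend on $d,T,V$, the exponents, the constants in the assumptions and the deterministic number $\lceil\tilde\tau/\tau\rceil$.

Under Assumption \ref{assF}, $\Phi_{s,t}$ is a continuous flow of volume-preserving homeomorphisms, and
\begin{equation}\label{mom}
\E|\Phi_{s,t}(z)-\Phi_{s,t}(z')|^m\le C_m|z-z'|^m,\qquad 2\le m<\infty;
\end{equation}
see \cite[Sections 4.3 and 4.5]{Ku}. (Volume preservation extends from smooth coefficients by truncating and mollifying $\sigma$, since the It\^o corrections converge locally uniformly.) We put
\[
U_{s,t}h=h\circ\Phi_{s,t}^{-1},\qquad U_t=U_{0,t},\qquad u^\sharp(t)=u(t)\circ\Phi_{0,t}.
\]
Along characteristics, the kinetic equation with kernel $\kappa$ reads
\begin{equation}\label{mild}
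f^\sharp(t)=f_0+\int_0^t(Q_\kappa f)^\sharp(s)\dd s.
\end{equation}

Let $G$ be the kernel of $(1-\Delta)^{-1}$. We use the following facts from \cite[Chapter V]{St}. We have $G,\nabla G\in L^1$, and
\begin{equation}\label{sob}
\norm{G*\rho}_{W^{1,m}}\le C\norm{\rho}_\ell\qquad\text{if }1<\ell\le m<\infty,\quad \tfrac1\ell-\tfrac1m\le\tfrac1d.
\end{equation}
By the Hardy--Littlewood--Sobolev inequality (HLS), convolution with $|t|^{-\theta}$ maps $L^\ell(\R)$ to $L^m(\R)$ if $1<\ell<m<\infty$ and $1+\frac1m=\theta+\frac1\ell$.

The notion of solution is that of \cite{GHN}.

\begin{definition}\label{defsol}
A \emph{weak martingale solution} on $[0,\tau^*]$ consists of a stochastic basis with Brownian motions $(\beta^k)$, an almost surely positive stopping time $\tau^*$ and a nonnegative process $f$. With $S=G*\rho$, $g=Q_{K(S)}f$, and all processes stopped at $\tau^*$, we require for all $\varphi\in C_c^\infty(\R^{2d})$:
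\begin{enumerate}
\item $f\in L^2(\Omega;L^\infty_tL^1_z)$, and $\langle f,\varphi\rangle$ has continuous paths.
\item $f\in L^r(0,\tau^*;L^p_xL^q_v)$ almost surely.
\item $f$ and $\int_0^\cdot g\dd s$ are adapted.
\item With $\mathcal A=v\cdot\nabla_x+\frac12\sum_k(\sigma^k\cdot\nabla_v)^2$, the process
\[
\mathcal M_t(\varphi)=\langle f(t)-f_0,\varphi\rangle-\int_0^t\langle f,\mathcal A\varphi\rangle+\langle g,\varphi\rangle\dd s
\]
is a martingale. Its quadratic variation is $\sum_k\int_0^t\langle f,\sigma^k\cdot\nabla_v\varphi\rangle^2\dd s$, and its cross variation with $\beta^k$ is $\int_0^t\langle f,\sigma^k\cdot\nabla_v\varphi\rangle\dd s$.
\end{enumerate}
\end{definition}

We also use Prokhorov's theorem in the following form.

\begin{thm}[\cite{JM,Ba}]\label{stable}
Let $(S_n)$ be a tight sequence of random variables on $(\Omega,\cF,\PP)$ with values in a Polish space $\cB$. There is a probability $\bar\PP$ on $\Omega\times\cB$ with first marginal $\PP$ such that, along a subsequence,
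\[
\int\psi(\omega,S_n(\omega))\dd\PP\longrightarrow\int\psi\dd\bar\PP
\]
for every bounded measurable $\psi$ that is continuous in its second argument.
\end{thm}

\section{Dispersion and Strichartz estimates along the flow}\label{secS}

In this section Assumptions \ref{assF} and \ref{assD} are in force.

\subsection{Dispersion estimates}

To change variables, we need injectivity as well as a bound on the Jacobian. It follows from a variant of Hadamard's global inversion argument.

\begin{lem}\label{inj}
Almost surely, for almost all $(s,t,x)$ as in Assumption \ref{assD}, the map $F=\Phi^{(1)}_{s,t}(x,\cdot)$ is injective.
\end{lem}

\begin{proof}
Let $m=d+1$ and $\langle v\rangle=(1+|v|^2)^{1/2}$. By \eqref{mom}, Fatou's lemma and Fubini's theorem, we may assume that $\int|DF|^{(d-1)m}\langle v\rangle^{-m}\dd v<\infty$.

Let $B$ be the largest open ball about $F(0)$ on which $F$ has a continuous right inverse $\gamma$ with $\gamma(F(0))=0$. Since $|DF^{-1}|\le C|DF|^{d-1}/|\det DF|$, a change of variables gives
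\[
\int_B|\nabla\log\langle\gamma\rangle|^m\dd y\le C\int|DF|^{(d-1)m}|\det DF|^{1-m}\langle v\rangle^{-m}\dd v<\infty.
\]
If $B$ were bounded, Morrey's inequality would bound $\gamma$, and hence $D\gamma$. Then $\gamma$ would extend to $\overline B$, and by the inverse function theorem to a larger ball. So $B=\R^d$. The range of $\gamma$ is open, and it equals the closed set $\{\gamma\circ F=\mathrm{id}\}$. It is therefore $\R^d$.
\end{proof}

From now on we discard the exceptional null set of paths.

\begin{lem}\label{disp}
For almost all $s<t\le\tilde\tau$ with $t-s\le\tau$, and $1\le q<p<\infty$,
\[
\norm{U_{s,t}h}_{L^p_xL^q_v}\le C(t-s)^{-d(\frac1q-\frac1p)}\norm{h}_{L^q_xL^p_v}.
\]
\end{lem}

\begin{proof}
Replacing $h$ by $|h|^q$, we may take $q=1$ and $h\ge0$. Let $0\le\phi\in L^{p'}_x$. Volume preservation, H\"older's inequality in $v$ and the substitution $y=\Phi^{(1)}_{s,t}(x,v)$ give
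\[
\int\phi\,U_{s,t}h\dd z=\int h\,\phi(\Phi^{(1)}_{s,t})\dd z\le\big(c_0(t-s)^d\big)^{-1/p'}\norm{\phi}_{p'}\norm{h}_{L^1_xL^p_v}.\qedhere
\]
\end{proof}

\subsection{Strichartz estimates}

\begin{lem}\label{str}
If $a<r<\infty$ and \eqref{adm} holds, then $\norm{U_th}_{L^r(0,\tilde\tau;L^p_xL^q_v)}\le C\norm{h}_a$.
\end{lem}

\begin{proof}
Replacing $h$ by $|h|^{a/2}$, we may take $a=2$. Then $q=p'$ and $r>2$. It suffices to work on an interval $I\subset[0,\tilde\tau]$ of length at most $\tau$. For $\phi\ge0$, Lemma \ref{disp} and HLS give
\begin{align*}
\Big\lVert\int_I\phi^\sharp\dd t\Big\rVert_2^2&=2\iint_{s<t}\langle U_{s,t}\phi(s),\phi(t)\rangle\dd s\dd t\\
&\le C\iint|t-s|^{-2/r}\norm{\phi(s)}_{L^q_xL^p_v}\norm{\phi(t)}_{L^q_xL^p_v}\dd s\dd t\le C\norm{\phi}^2_{L^{r'}_tL^q_xL^p_v}.
\end{align*}
This is the dual of the claim.
\end{proof}

\section{Admissible random forces and counterexamples}\label{secE}

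\subsection{Forces with bounded velocity spread}

\begin{lem}
Let $\tilde\tau=\tau$. Assumption \ref{assV} holds if $\sigma$ is independent of $x$. It also holds if the velocity component of $\Phi_{s,t}^{-1}$ satisfies $|D_v(\Phi_{s,t}^{-1})^{(2)}-I|\le\frac12$ for $s\le t\le\tau$.
\end{lem}

\begin{proof}
In the first case, $R_{s,t}(x)$ is the image of $V$ under the volume-preserving velocity flow. In the second, it is the image of $V$ under a $2$-Lipschitz map.
\end{proof}

These are the two situations in which \cite{GHN} checks its dispersion assumptions. The affine forces of \cite[Lemma 4.4]{GHN} are independent of $x$ and allow $\tau=T$. The second condition is what \cite[(4.1)--(4.2)]{GHN} asserts for short times.

\subsection{Necessity of the corrections}

In all three examples, $V$ is the closed unit ball.

\begin{example}\label{exEnd}
Let $\sigma=0$, $K=0$ and $r=a$. There are arbitrarily small data for which the only candidate solution $f_0(x-tv,v)$ violates Definition \ref{defsol}(2) on every time interval.
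\end{example}

\begin{proof}
By \cite[Theorem 1]{BBGL}, the estimate $\norm{h(x-tv,v)}_{L^a(\R;L^p_xL^q_v)}\le C\norm{h}_a$ is false for $a=2$. Taking powers of $h$, it is false for every $a$. By monotone convergence, it fails for compactly supported $h\ge0$ and bounded time intervals. The quotient of the two norms is invariant under time translations and under $(t,x,v)\mapsto(\mu t,\mu\nu x,\nu v)$. Hence there are $h_j\ge0$, supported in $V\times V$, with $\norm{h_j}_a=1$ and $\norm{U_th_j}_{L^a(0,1/j;L^p_xL^q_v)}\ge4^j$. Take $f_0=\varepsilon\sum_j2^{-j}h_j$.
\end{proof}

\begin{example}\label{exK}
Let $\sigma=0$, and let $0\le f_0\in C_c(\R^d\times V)$ be nonzero and supported in $\{v_1>0\}$. Let $S_0$ be the concentration generated by $f_0(x-tv,v)$. Put $K(S)=S_+\one_{V\times V}$ if $S$ equals a multiple of $S_0$ on some initial time interval, and $K(S)=0$ otherwise. Then no datum $\varepsilon f_0$, $\varepsilon>0$, admits a solution.
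\end{example}

\begin{proof}
The second alternative makes $f$ the free solution, so $S=\varepsilon S_0$, a contradiction. In the first, $\rho$ is initially the free density, so $\int v_1f\dd z=\frac{\mathrm d}{\mathrm dt}\int x_1\rho\dd x$ is initially constant. But its derivative at $t=0$ is $-\varepsilon|V|\int Sv_1f_0\dd z<0$.
\end{proof}

In the last example, the force focuses distant cells into small balls at arbitrarily early times.

\begin{example}\label{exV}
Let $d\ge30$, $T=1$ and $r\ge a\ge d/2$. There are $K$ and $\sigma$ satisfying Assumptions \ref{assK}--\ref{assD} with deterministic $\tau$, and $0\le f_0\in L^1\cap L^\infty$ supported in $\R^d\times V$, such that no datum $\varepsilon f_0$, $\varepsilon>0$, admits a weak martingale solution on any interval $[0,\tau^*]$.
\end{example}

\begin{proof}
Put $n=d-3$. Write $x=(x_1,x_2,x_3,y)$, $v=(v_1,v_2,v_3,w)$ and $Z=(y,v_3,w)$.

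\textbf{Step 1:} \emph{A building block.} Fix an integer $N\ge1$. Put $\gamma=e^{-N}$ and $\Xi_0(Z)=(-nv_3,w-\gamma y)$. For a continuous path $h$ with $h(0)=0$ and oscillation at most $2N+4$, consider
\begin{equation}\label{block}
\dot x_3=v_3,\qquad\dot y=w,\qquad\dd(v_3,w)=\Xi(Z)\circ\dd h.
\end{equation}
Let $J(t)$ be the Jacobian matrix of $(x_3,y)(t)$ with respect to $(v_3,w)(0)$. For $\Xi=\Xi_0$ it is diagonal, with entries $\int_0^te^{-nh}$ and ($n$ times) $\xi(t)$, where
\begin{equation}\label{xi}
\dot\xi=e^h\zeta+\gamma\xi,\qquad\dot\zeta=-\gamma\zeta-\gamma^2e^{-h}\xi
\end{equation}
and $(\xi,\zeta)(0)=(0,1)$. Since $\gamma^2e^{h(s)-h(t)}\le e^4$, there is an absolute constant $\tau\in(0,1]$ such that $\zeta\ge\frac12$ on $[0,\tau]$. There $\xi(t)\ge\frac12\int_0^te^h$, and Jensen's inequality gives $\det J(t)\ge2^{-n}t^{n+1}$.

We now cut $\Xi_0$ off slowly. Let $\chi=\chi_0(\eta\log|Z|)$, where $\chi_0:\R\to[0,1]$ is smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Put
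\[
P=\chi\,v_3(w-\gamma y),\qquad\Xi=(-\dv_wP,\partial_{v_3}P).
\]
This field is divergence free, supported in $|Z|\le1$ and equal to $\Xi_0$ near $0$. It satisfies $|D^i\Xi|\le C_i|Z|^{1-i}$, uniformly in $N$ and $\eta\le1$.

Following Doss and Sussmann, write $(v_3,w)$ as the image of a new variable under the time-$h(t)$ flow of $\Xi(y,\cdot)$. Then \eqref{block} becomes an ordinary differential equation. Its linearization involves two derivatives of $\Xi$ and none of $h$. Only points with $|Z|$ within a factor $C_N$ of $|Z(0)|$ enter. After rescaling by $|Z(0)|$, the field $\Xi$ is there $C_N\eta$-close in $C^2$ to $\mu\Xi_0$, with $\mu=\chi(Z(0))$. (If $Z(0)=0$, the linearization is that of $\Xi_0$.) So $J(t)$ differs by at most $C_N\eta t$ from the diagonal matrix for the path $\mu h$, whose entries are at least $t/C_N$. Fix $\eta=\eta(N)$ so small that $\det J(t)\ge2^{-n-1}t^{n+1}$ on $[0,\tau]$. The same argument works backward in time.

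\textbf{Step 2:} \emph{The force.} Let $\Theta:\R\to[-2,2N+2]$ be smooth and equal to the identity on $[-1,2N+1]$, with derivatives bounded independently of $N$. Let $\psi\in C_c^\infty((\frac12,\frac32)\times(-\frac1{10},\frac1{10}))$ equal $1$ near $(1,0)$. Let $(N_j)_{j\ge1}$ take every value infinitely often. With $L=L_j=4^j$, set
\[
\bar\sigma_N=\psi(x_1,v_1)\big(0,1,\Theta'(v_2)\Xi(Z)\big),\qquad\sigma^j(z)=L^2\bar\sigma_{N_j}(z/L^2).
\]
The supports are disjoint, and $\bar\sigma_N$ and $\bar\sigma_N\cdot\nabla_v\bar\sigma_N$ are Lipschitz uniformly in $N$. This gives Assumption \ref{assF}.

The pair $(x_1,v_1)$ moves freely, and within unit time a trajectory meets at most one support. The matrix $D_v\Phi^{(1)}_{s,t}$ is block triangular. Its diagonal blocks are $t-s$, $t-s$ and $J(t-s)$, where $h$ is the increment of $\Theta(v_2/L^2)$. This gives Assumption \ref{assD}.

\textbf{Step 3:} \emph{Focusing.} Write $N=N_j$. Let $E_j$ be the event that $-\frac12\le\beta^j\le2N+\frac12$ on $[0,1]$ and that the solution of \eqref{xi} with $h=\beta^j$ and $(\xi,\zeta)(0)=(1,-\gamma)$ satisfies $\xi(t_j)=0$ for some $t_j\le2e^{-N}$. For $h\equiv2N$ this solution is $\xi=1-2t\sinh N$, which changes sign before $2e^{-N}$. Solutions depend continuously on bounded $h$ in $L^1$, so $\PP(E_j)$ is positive; it depends only on $N$. The $E_j$ are independent. Thus almost surely, for every $N$, the event $E_j$ occurs for infinitely many $j$ with $N_j=N$.

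Fix $N$ and take such a $j$, large. Constants may now depend on $N$; in particular $t_j\ge c$. The box
\[
A_j=\big\{|x_1-L^2|,|x_3|,|y|\le L,\ \ |x_2|\le L^3,\ \ |v_1|,|v_2|,|v_3|\le\tfrac14,\ \ |w|\le L^{-2}\big\}
\]
has volume $CL^{5-n}$. Up to time $1$, trajectories from $A_j$ stay where $\sigma^j=(0,L^2,\Xi_0)$. So their flow is affine, its linear part and the inverse of that part are bounded by $C$, and
\[
w(0)=e^{-\beta^j_t}\big(\xi(t)w(t)-\dot\xi(t)y(t)\big).
\]
Consider $(t,x)$ with
\begin{equation}\label{focus}
|t-t_j|\le L^{-4},\qquad|x-L^2e_1|\le L^{-3}.
\end{equation}
Then $|\xi(t)|\le CL^{-4}$. Hence $(x,v)\in\Phi_{0,t}(A_j)$ whenever $|w|\le cL$ and $(v_1,v_2,v_3)$ lies in a suitable box of volume $c$. These velocities have measure at least $cL^n$.

\textbf{Step 4:} \emph{The kernel and the datum.} Let $B_j$ be the ball of radius $L^{-3}$ about $-L^2e_1$. Let $W_j$ be the ball of radius $\frac14L^{(11-n)/d}$ about $0$, and let $V'=\{\frac12\le|v|\le1\}$. Define
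\begin{align*}
K(S)&=\sum_jS_+(t,x+2L_j^2e_1)\one_{B_j}(x)\one_{W_j}(v)\one_{V'}(v'),\\
f_0&=\sum_j\Big(\one_{A_j}+L_j^{-1}\one_{\{|x+L_j^2e_1|\le2\}}\one_{V'}(v)\Big).
\end{align*}
Assumption \ref{assK} holds, as does the mixed-norm form of the kernel bound in \cite{GHN}.

Suppose that $f$ is a solution with datum $\varepsilon f_0$, and that $\tau^*\ge3e^{-N}$. Since $p>d/2$, we have $G\in L^{p'}$ and hence $g\in L^1$. As $\sigma$ is smooth, the It\^o--Wentzell formula allows us to test with $U_t\varphi$, which gives \eqref{mild}.

Cells from $A_j$ never tumble. Therefore $\rho\ge c\varepsilon L^n$ on \eqref{focus}. Since $G\ge c|x|^{2-d}$ near $0$, we get $S\ge c\varepsilon L^{n-6}$ there.

The force vanishes on $\{x_1<0\}$. Consider the cells with $v\in V'$ whose free paths lie within $\frac12L^{-3}$ of $-L^2e_1$ at time $t_j$. Their initial mass is $c\varepsilon L^{-1-3d}$. They can tumble only when $|t-t_j|\le3L^{-3}$. For $|t-t_j|\le L^{-4}$, their tumbling rate is at least $c\varepsilon L^{n-6}|W_j|=c\varepsilon L^5$. So at least half of their mass passes to $W_j$, where it never tumbles again. For $3L^{-3}\le t-t_j\le4L^{-3}$, this mass lies within $3L^{-3}$ of $-L^2e_1$. H\"older's inequality, $d/p+1/r=d/a\le2$ and $q'\le2$ now give
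\[
\norm{f}_{L^r(0,3e^{-N};L^p_xL^q_v)}\ge c\varepsilon L^{-1-3d/a+(n-11)/q'}\ge c\varepsilon L.
\]
As $L$ is arbitrarily large, this norm is infinite. Hence $\tau^*<3e^{-N}$ almost surely for every $N$, a contradiction.
\end{proof}

\section{Construction of the chemotactic solution}\label{secP}

We work under the hypotheses of Theorem \ref{main} and use one fixed set of exponents:
\[
\alpha=2(a+1),\qquad\bar r=\frac{a\alpha}d,\qquad\bar p=\frac{a\alpha}{2a+1},\qquad\bar q=\frac{a\alpha}{2a+3}.
\]
The triple $(\bar r,\bar p,\bar q)$ satisfies \eqref{adm}. From $a\ge3/2$ and $a\ge d/2$ we get
\begin{equation}\label{exps}
\bar p=a\alpha',\qquad\bar q\ge\alpha'\max(1,a-1),\qquad\bar r\ge a+1,\qquad\frac1{\bar p}-\frac1\alpha=\frac1{2a}\le\frac1d.
\end{equation}
Put $Y=L^{\bar p}_xL^{\bar q}_v$. In Sections \ref{secL} and \ref{secA} the path $\omega$ is fixed, and times range over $[0,\tilde\tau]$. Kernels $\kappa$ are nonnegative and vanish unless $v,v'\in V$. H\"older's inequality gives
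\begin{equation}\label{hold}
\norm{Q^+_\kappa u}_m+\norm{\lambda_\kappa u}_m\le C\norm{\kappa}_\alpha\norm{u}_\ell,\qquad\frac1m=\frac1\alpha+\frac1\ell\le1.
\end{equation}
Since $1<\alpha'<a$, both terms are integrable when $u\in L^1\cap L^a$.

\subsection{Solution of the linear turning equation}\label{secL}

\begin{lem}\label{lin}
There is $\delta>0$ such that, whenever $\norm{\kappa}_{L^{\bar r}_tL^\alpha}\le\delta$, equation \eqref{mild} has a solution $f=f[\kappa]$ with
\begin{equation}\label{maj}
\norm{f(t)}_1=\norm{f_0}_1,\qquad0\le f(t)\le U_tH,\qquad\norm{H}_a\le2\norm{f_0}_a
\end{equation}
for some function $H$. If $\kappa_n\to\kappa$ in $L^1_{\rm loc}$ and all these kernels obey the same bound, then $\sup_t\norm{f[\kappa_n](t)-f[\kappa](t)}_1\to0$.
\end{lem}

\begin{proof}
\emph{The majorant.} Let $\Gamma h=\int_0^{\tilde\tau}(Q^+_\kappa U_th)^\sharp\dd t$. For $h,w\ge0$, apply H\"older's inequality on $V\times V$, then in $x$, then in $t$, using the first three relations of \eqref{exps} in the order second, first, third. With Lemma \ref{str} this gives
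\begin{align*}
\int w^{a-1}\,\Gamma h\dd z&=\int_0^{\tilde\tau}\!\!\int\kappa(t,x,v,v')\,U_th(x,v')\,U_tw(x,v)^{a-1}\dd v'\dd v\dd x\dd t\\
&\le C\int_0^{\tilde\tau}\norm{\kappa}_\alpha\norm{U_th}_Y\norm{U_tw}_Y^{a-1}\dd t\le C\delta\norm{h}_a\norm{w}_a^{a-1}.
\end{align*}
Choose $\delta$ with $C\delta\le\frac12$. By duality, $\Gamma$ has norm at most $\frac12$ on $L^a$. So $H=\sum_{j\ge0}\Gamma^jf_0$ satisfies $H=f_0+\Gamma H$ and $\norm{H}_a\le2\norm{f_0}_a$.

\emph{Existence.} The function $\Lambda(t)=\int_0^t\lambda_\kappa^\sharp\dd s$ belongs to $L^\alpha$, so it is finite almost everywhere. Starting from $u_0=0$, define
\begin{equation}\label{iter}
u_{j+1}^\sharp(t)=e^{-\Lambda(t)}f_0+\int_0^te^{\Lambda(s)-\Lambda(t)}(Q^+_\kappa u_j)^\sharp(s)\dd s.
\end{equation}
By induction, $0\le u_j^\sharp\le u_{j+1}^\sharp\le H$. Moreover,
\[
u_{j+1}^\sharp(t)+\int_0^t(\lambda_\kappa u_{j+1})^\sharp\dd s=f_0+\int_0^t(Q^+_\kappa u_j)^\sharp\dd s.
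\]
Integrate in $z$ and use $\int Q^+_\kappa u_j=\int\lambda_\kappa u_j\le\int\lambda_\kappa u_{j+1}$. The middle term is integrable in time by induction and \eqref{hold}, so $\norm{u_{j+1}(t)}_1\le\norm{f_0}_1$. By monotone convergence and \eqref{hold}, $f=\lim_ju_j$ solves \eqref{mild}. It conserves mass because $\int Q_\kappa f=0$.

\emph{Stability.} Put $f=f[\kappa]$ and $u=f[\kappa_n]-f$. Then $\partial_tu^\sharp=(Q_{\kappa_n}u+Q_{\kappa_n-\kappa}f)^\sharp$. Multiply by $\operatorname{sgn}u^\sharp$ and integrate. Since $\int\operatorname{sgn}(u)\,Q_{\kappa_n}u\le0$,
\[
\sup_t\norm{u(t)}_1\le2\int|\kappa_n-\kappa|(t,x,v,v')\,f(t,x,v')\dd v'\dd v\dd x\dd t.
\]
The right-hand side tends to zero, because $|\kappa_n-\kappa|\rightharpoonup0$ in $L^{\bar r}_tL^\alpha$ and $f\in L^\infty_tL^{\alpha'}$.
\end{proof}

\subsection{A-priori estimate and compactness}\label{secA}

Let $\rho[\kappa]=\int f[\kappa]\dd v$. The next two lemmas are the only places where Assumption \ref{assV} is used.

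\begin{lem}\label{apr}
If $\norm{\kappa}_{L^{\bar r}_tL^\alpha}\le\delta$, then $\norm{G*\rho[\kappa]}_{L^{\bar r}_tW^{1,\alpha}}\le C\norm{f_0}_a$.
\end{lem}

\begin{proof}
By \eqref{sob} and \eqref{exps}, it suffices to bound $\rho[\kappa]$ in $L^{\bar r}_tL^{\bar p}_x$. Put $t_0=\max(t-\tau,0)$. Dropping the loss term, we have
\[
f(t)\le\Big(U_tf_0+\int_0^{t_0}U_{s,t}Q^+_\kappa f(s)\dd s\Big)+\int_{t_0}^tU_{s,t}Q^+_\kappa f(s)\dd s.
\]
The bracket is at most $U_t(f_0+\Gamma H)=U_tH$. For each $x$, it vanishes outside a set of velocities of measure at most $M$. So its contribution to $\norm{\rho(t)}_{\bar p}$ is at most $C\norm{U_tH}_Y$.

For the last term, let $\frac1b=\frac1\alpha+\frac1{\bar p}<1$. We use $|R_{s,t}(x)|\le M$, then Lemma \ref{disp}, then H\"older's inequality with $\bar p\le\alpha$ and $\alpha'\le\bar q$:
\begin{align*}
\norm{U_{s,t}Q^+_\kappa f(s)}_{L^{\bar p}_xL^1_v}&\le C\norm{U_{s,t}Q^+_\kappa f(s)}_{L^{\bar p}_xL^b_v}\le C(t-s)^{-d/\alpha}\norm{Q^+_\kappa f(s)}_{L^b_xL^{\bar p}_v}\\
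&\le C(t-s)^{-d/\alpha}\norm{\kappa(s)}_\alpha\norm{U_sH}_Y.
\end{align*}
Since $d/\alpha=a/\bar r\le1-1/\bar r$ and $t\le T$, HLS from $L^{\bar r/2}$ to $L^{\bar r}$ applies. Together with Lemma \ref{str}, it gives
\[
\norm{\rho}_{L^{\bar r}_tL^{\bar p}_x}\le C(1+\delta)\norm{U_tH}_{L^{\bar r}_tY}\le C\norm{f_0}_a.\qedhere
\]
\end{proof}

\begin{lem}\label{comp}
The set $\{G*\rho[\kappa]:\norm{\kappa}_{L^{\bar r}_tL^\alpha}\le\delta\}$ is relatively compact in $L^1_tW^{1,1}_{\rm loc}$.
\end{lem}

\begin{proof}
Take a sequence $\kappa_n$, and write $\rho_n=\rho[\kappa_n]$ and $g_n=Q_{\kappa_n}f[\kappa_n]$. By \eqref{hold} and \eqref{maj}, $g_n$ is bounded in $L^m((0,\tilde\tau)\times\R^d\times V)$, where $\frac1m=\frac1\alpha+\frac1a<1$. Pass to a weakly convergent subsequence. For $\phi\in C_c(\R^d)$, equation \eqref{mild} gives
\[
\phi*\rho_n(t,x)=\int f_0\,\phi(x-\Phi^{(1)}_{0,t})\dd z+\int_0^t\!\int_{\R^d\times V}g_n(s)\,\phi(x-\Phi^{(1)}_{s,t})\dd z\dd s.
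\]
For each $s$, the last factor is bounded, and on $\R^d\times V$ it vanishes outside a set of measure at most $M|\operatorname{supp}\phi|$. So it belongs to $L^{m'}$ as a function of $(s,z)$. Hence $\phi*\rho_n$ converges pointwise. It is bounded by $\norm{\phi}_\infty\norm{f_0}_1$, so it converges in $L^1_{\rm loc}$. Finally, approximate $G$ and $\nabla G$ in $L^1$ by such functions $\phi$, and use $\norm{\rho_n(t)}_1=\norm{f_0}_1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
\textbf{Step 1:} \emph{The fixed point map.} Let
\[
\cB=\big\{S:\norm{S}_{L^{\bar r}(0,T;W^{1,\alpha})}\le\delta/C_\alpha\big\},
\]
with $C_\alpha$ from Assumption \ref{assK}. This is a closed subset of $L^1(0,T;W^{1,1}_{\rm loc})$, hence a Polish space; let $\operatorname{dist}$ be a bounded metric for it. Define
\[
\cT_\omega S=\one_{[0,\tilde\tau]}\,G*\rho[K(S)],
\]
and $\cT_\omega=0$ on the exceptional null set. By Lemma \ref{apr}, there is a deterministic $\varepsilon>0$ such that $\cT_\omega$ maps $\cB$ into itself when $\norm{f_0}_a\le\varepsilon$. It is continuous by Assumption \ref{assK} and Lemma \ref{lin}. Its range is relatively compact by Lemma \ref{comp}.

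By \eqref{iter}, both $f[K(S)](t\wedge\tilde\tau)$ and $\one_{[0,t]}\cT_\omega S$ are $\cF_t$-measurable in $\omega$ and depend on $S$ only through $\one_{[0,t]}S$. Being continuous in $S$, they are jointly measurable.

\textbf{Step 2:} \emph{Approximate fixed points.} Let $\theta_nS(t)=S(t-T/n)$, with the value $0$ for $t<T/n$. Then $\theta_n\cB\subset\cB$. Put $S_n=(\theta_n\cT_\omega)^n0$. The $j$-th and $(j+1)$-th iterates agree on $[0,jT/n]$. Therefore
\[
S_n=\theta_n\cT_\omega S_n,
\]
and $\one_{[0,t]}S_n$ is $\cF_t$-measurable. Translations converge to the identity uniformly on compact sets. So, for every $\omega$, we have $\operatorname{dist}(S_n,\cT_\omega S_n)\to0$, and the sequence $(S_n(\omega))_n$ is relatively compact.

It follows that $(S_n)$ is tight. Indeed, given $\eta>0$ and $j\ge1$, finitely many fixed balls of radius $1/j$ contain the whole sequence outside an event of probability $\eta2^{-j}$.

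\textbf{Step 3:} \emph{An exact fixed point.} Take $\bar\PP$ from Theorem \ref{stable}, and let $S$ denote the second coordinate on $\Omega\times\cB$. The test function $\psi=\operatorname{dist}(S,\cT_\omega S)$ shows that
\[
S=\cT_\omega S\qquad\bar\PP\text{-almost surely.}
\]
Let $(\bar\cF_t)$ be the usual augmentation of the filtration generated by $\cF_t$ and $\one_{[0,t]}S$. Let $s<t$, $A\in\cF_s$ and $h\in C_b(\cB)$, and let $\xi$ be a bounded measurable function of $(\beta^k_t-\beta^k_s)_k$. Then
\[
\E\big[\one_A\,h(\one_{[0,s]}S_n)\,\xi\big]=\E\big[\one_A\,h(\one_{[0,s]}S_n)\big]\,\E\xi,
\]
and this identity passes to the limit. So the $\beta^k$ are $(\bar\cF_t)$-Brownian motions. On the extension, $\Phi$ still solves \eqref{sde} and $\tilde\tau$ is still a stopping time.

\textbf{Step 4:} \emph{The martingale formulation.} Put $f=f[K(S)]$ and $g=Q_{K(S)}f$. By Step 3, $S=G*\rho$ on $[0,\tilde\tau]$. By Step 1 and \eqref{mild}, $f^\sharp$ is an adapted, absolutely continuous $L^1$-valued process. So we may choose $f$ and $g$ progressively measurable. Properties (1)--(3) of Definition \ref{defsol}, conservation of mass and the bound in $L^r_tL^p_xL^q_v$ follow from \eqref{maj} and Lemma \ref{str}.

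For almost every $z$, It\^o's product rule gives
\[
\dd(f^\sharp\varphi^\sharp)=(g\varphi+f\mathcal A\varphi)^\sharp\dd t+\sum_k(f\sigma^k\cdot\nabla_v\varphi)^\sharp\dd\beta^k.
\]
By \eqref{mild} and \eqref{hold},
\[
\int\Big(\int_0^{\tilde\tau}\sum_k\big|(f\sigma^k\cdot\nabla_v\varphi)^\sharp\big|^2\dd t\Big)^{1/2}\dd z\le C_\varphi\int\sup_tf^\sharp\dd z\le C_\varphi\big(\norm{f_0}_1+\norm{g}_{L^1_tL^1_z}\big),
\]
which is bounded by a deterministic constant. This is the $L^1_zL^2_t$ condition of the stochastic Fubini theorem \cite{Ve}, so we may integrate in $z$. Volume preservation yields
\[
\mathcal M_t(\varphi)=\sum_k\int_0^{t\wedge\tilde\tau}\langle f,\sigma^k\cdot\nabla_v\varphi\rangle\dd\beta^k.
\]
The integrand is bounded in $\ell^2$ by $C_\varphi\norm{f_0}_1$. Hence $\mathcal M(\varphi)$ is a martingale with the required quadratic and cross variations. Since $\tilde\tau=\tau$ in the local case and $\tilde\tau=T$ in the global case, both parts are proved.
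\end{proof}

\end{document}
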